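# A short proof of the commensurator theorem for Houghton's groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burillo, Cleary, Martino and Röver showed that the abstract commensurator of Houghton's group $H_n$, $n\ge2$, is a direct limit of the groups $H_{np}\rtimes(S_p\wr S_n)$. We give a short, self-contained proof built on one pigeonhole argument. The description of $\operatorname{Aut}(H_n)$ is the case $p=1$. We also correct a parity error in the original statement, which does not affect the limit.

## 1. Introduction

Fix $n\ge2$. Let $X=\mathbb Z/n\times\{1,2,\dots\}$, with *rays* $R_i=\{(i,k):k\ge1\}$. For $x=(i,k)$ write $x+m=(i,k+m)$. Let $\mathrm{Sym}$, $\mathrm{FSym}$ and $\mathrm{Alt}$ be the symmetric, finitary symmetric and finitary alternating groups on $X$. Permutations act on the right, and $g^\varphi=\varphi^{-1}g\varphi$. The word *almost* always means "up to finitely many points".

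Houghton's group $H_n$ [H] consists of the permutations $g$ for which there are integers $t_i(g)$ with
$$xg=x+t_i(g)\quad\text{for almost all }x\in R_i .$$
Since $g$ is bijective, $\sum_i t_i(g)=0$. The homomorphism $t=(t_i)_i$ has kernel $\mathrm{FSym}$. We use the infinite cycles
$$g_i=\big(\dots,(i,2),(i,1),(i+1,1),(i+1,2),\dots\big)\in H_n$$
and the finite-index subgroups
$$V_p=\{g\in H_n:\ p\mid t_i(g)\text{ for all }i\}.$$

A *commensuration* of $H_n$ is an isomorphism between two finite-index subgroups. Identifying commensurations that agree on a finite-index subgroup gives the group $\operatorname{Com}(H_n)$.

**Theorem 1.** *For every $p\ge1$,*
$$\operatorname{Aut}(V_p)\cong N_{\mathrm{Sym}}(V_p)\cong H_{np}\rtimes(S_p\wr S_n).$$
*In particular $\operatorname{Aut}(H_n)\cong H_n\rtimes S_n$. Every commensuration of $H_n$ is conjugation by a unique permutation of $X$, and this permutation normalises $V_p$ for some even $p$. The group $\operatorname{Com}(H_n)$ is the direct limit of these normalisers, over even $p$, under the inclusions $N_{\mathrm{Sym}}(V_p)\le N_{\mathrm{Sym}}(V_{pq})$.*

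### Previous work

Apart from the correction below, this is due to Burillo, Cleary, Martino and Röver [BCMR, Theorems 2.2 and 3.2]. I know of no other proof of the commensurator theorem. Gonçalves and Sankaran [GS, §3] reproved the case $p=1$ from the shape of the infinite cycles in $H_n$. Cox studied the finite-index subgroups and their automorphisms [C1, §5], [C3]. He also showed that automorphisms of any group between $\mathrm{Alt}$ and $\mathrm{Sym}$ are induced by permutations [C2].

The proof in [BCMR] first determines $\operatorname{Aut}(H_n)$ and analyses a family of finite-index subgroups by commutator calculations. It then realises a commensuration by a permutation $\varphi$. To identify $\varphi$, it compares forward and backward orbits, compares supports, repeats the argument for $\varphi^{-1}$, and counts orbits. Finally it splits the rays and reuses the argument for automorphisms.

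### What is new

The simplification is Lemma 2, which identifies $\varphi$ in one step. We pull back a single ray for each generator, and the pigeonhole principle gives both the permutation of the rays and the translation lengths. The lemma uses only forward orbits and assumes nothing about conjugation by $\varphi^{-1}$. The proof needs no commutator calculations, no separate treatment of automorphisms, and no distinction between $n=2$ and $n\ge3$. The reduction to permutations and the splitting of rays are retained from [BCMR].

Section 2 is the entire proof of Theorem 1. It quotes only two facts, both inherited from the finite alternating groups: $\mathrm{Alt}$ is simple, and for fixed $a\ne b$ it is generated by the 3-cycles $(a\ b\ x)$.

### A correction

Theorem 3.2 of [BCMR] is stated with
$$U_p=\langle \mathrm{Alt},\,g_0^p,\dots,g_{n-1}^p\rangle\qquad(p\text{ even})$$
in place of $V_p$. Its proof describes $U_p$ by a condition on translation lengths that in fact defines $V_p$. The two groups differ unless $np/2$ is odd, and when they differ the stated formula for the normaliser of $U_p$ is false. Section 3 proves this and computes the index of the true normaliser in $N_{\mathrm{Sym}}(V_p)$. It also deduces the other assertions of that theorem exactly as they are stated for $U_p$.

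Section 4 gives short proofs of the word-length estimate and the quasi-isometry theorem of [BCMR].

## 2. Proof of Theorem 1

### The groups $\Gamma_p$

Let $\Gamma_p$ be the group of all $\varphi\in\mathrm{Sym}$ such that

* **(a)** there is a permutation $i\mapsto i'$ of $\mathbb Z/n$ with $R_i\varphi$ almost equal to $R_{i'}$;
* **(b)** $(x+p)\varphi=x\varphi+p$ for almost all $x\in X$.

Condition (b) implies the same condition for each multiple of $p$. Hence $\Gamma_p\le\Gamma_{pq}$. It also follows that $\Gamma_p$ normalises $V_p$: for $g\in V_p$ and almost all $x\in R_i$,
$$(x\varphi)g^\varphi=(x+t_i(g))\varphi=x\varphi+t_i(g).$$

Split each ray into its $p$ residue classes modulo $p$, called *subrays*. Let $H_{np}$ be the Houghton group of these $np$ subrays, and let $S_{np}$ permute the subrays by order-preserving bijections.

Condition (b) says that $\varphi$ translates a tail of each subray onto a tail of a subray. Distinct subrays go to distinct subrays, since any two tails of one subray meet. So (b) says exactly that $\varphi\in H_{np}\rtimes S_{np}$. Condition (a) then says that the image of $\varphi$ in $S_{np}$ preserves the partition of the subrays into $n$ blocks of size $p$. Therefore
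$$\Gamma_p=H_{np}\rtimes(S_p\wr S_n).$$

### The pigeonhole lemma

**Lemma 2.** *If $\varphi\in\mathrm{Sym}$ conjugates each of $g_0^p,\dots,g_{n-1}^p$ into $H_n$, then $\varphi\in\Gamma_p$.*

*Proof.* Fix $i$, and put $g=g_{i-1}^p$ and $h=g^\varphi$. Every infinite forward orbit $\{x,xg,xg^2,\dots\}$ of $g$ is almost equal to a subray of $R_i$.

Since $h\in H_n$ has infinite order and its translation lengths sum to zero, we can choose $i'$ with $d=t_{i'}(h)>0$. A tail of $R_{i'}$ is a disjoint union of $d$ infinite forward orbits of $h$. Its preimage under $\varphi$ is a disjoint union of $d$ infinite forward orbits of $g$. Thus
$$R_{i'}\varphi^{-1}\ \text{ is almost equal to a union of $d$ distinct subrays of }R_i. \tag{$*$}$$

In particular $i'$ determines $i$, so the map $i\mapsto i'$ is injective and hence bijective. The sets $R_{i'}\varphi^{-1}$ therefore cover $X$, so all $p$ subrays of $R_i$ must occur in $(*)$. This gives both (a) and $d=p$. Then, for almost all $x\in R_i$,
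$$(x+p)\varphi=xg\varphi=x\varphi h=x\varphi+p,$$
which is (b). ∎

### Isomorphisms are conjugations

The next lemma is classical and goes back to Schreier and Ulam; see [DM, §8.2] and [C2, §2]. We include a proof to keep the argument self-contained.

**Lemma 3.** *Let $A$ and $B$ be subgroups of $\mathrm{Sym}$ containing $\mathrm{Alt}$. Every isomorphism $\theta\colon A\to B$ is conjugation by a unique $\varphi\in\mathrm{Sym}$.*

*Proof.* A permutation centralising $\mathrm{Alt}$ preserves every 3-element set, so it is trivial. This gives uniqueness. It also shows that a nontrivial normal subgroup of $A$ or $B$ meets $\mathrm{Alt}$ nontrivially, and so contains it by simplicity. Thus $\mathrm{Alt}$ is the least nontrivial normal subgroup of both groups, and $\theta(\mathrm{Alt})=\mathrm{Alt}$.

A product of two 3-cycles has order at most 5. It has order 2 exactly when they have the form $(u\ v\ y)$, $(u\ v\ z)$ with $y\ne z$. An element $c=(1\,2\,3)(4\,5\,6)\cdots$ of $\mathrm{Alt}$ that has order 3 and is not a 3-cycle is conjugate in $\mathrm{Alt}$ to some $c'=(3\,4\,7)\cdots$ whose support meets that of $c$ only in $\{3,4\}$. Then $cc'$ contains a 7-cycle. Hence $\theta$ sends 3-cycles to 3-cycles.

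Fix $a\neq b$ in $X$, and put $c_x=\theta((a\ b\ x))$ for $x\neq a,b$. Any two of these have product of order 2. Write two of them as $(u\ v\ y)$ and $(u\ v\ z)$. Every other $c_x$ also sends $u$ to $v$. Otherwise it would contain one of the arrows $v\mapsto y$, $y\mapsto u$ and one of the arrows $v\mapsto z$, $z\mapsto u$, which no 3-cycle does.

So $c_x=(u\ v\ x\varphi)$ for an injection $\varphi\colon X\to X$ with $a\varphi=u$ and $b\varphi=v$. The $c_x$ generate $\mathrm{Alt}$, so $\varphi$ is onto, and $\theta$ agrees on $\mathrm{Alt}$ with conjugation by $\varphi$.

Finally, let $g\in A$. For each $s\in\mathrm{Alt}$, applying $\theta$ to $s^g$ gives $s^{g\varphi}=s^{\varphi\theta(g)}$. The centraliser of $\mathrm{Alt}$ is trivial, so $\theta(g)=g^\varphi$. ∎

### Conclusion

Let $\theta\colon A\to B$ be a commensuration of $H_n$. An infinite simple group has no proper subgroup of finite index, so $A$ and $B$ contain $\mathrm{Alt}$. By Lemma 3, $\theta$ is conjugation by a unique $\varphi$, and equivalent commensurations give the same $\varphi$. Since $A$ has finite index, it contains every $g_i^p$ for some even $p$. By Lemma 2, $\varphi\in\Gamma_p$.

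Conversely, each element of $\Gamma_p$ normalises $V_p$ and so defines a commensuration. Conjugation therefore gives an isomorphism
$$\bigcup_{p\text{ even}}\Gamma_p\ \cong\ \operatorname{Com}(H_n).$$
For any $p\ge1$, the group $V_p$ contains $\mathrm{Alt}$ and every $g_i^p$. So the same two lemmas give $\operatorname{Aut}(V_p)\cong N_{\mathrm{Sym}}(V_p)=\Gamma_p$. This proves Theorem 1. ∎

## 3. The statement for $U_p$

**Proposition 4.** *For even $p$, let $N_p=N_{\mathrm{Sym}}(U_p)$.*

1. *We have $N_p\le\Gamma_p\le N_{2p}$, and $N_p\le N_{pq}$ for all $q\geq 1$. Hence every commensuration normalises $U_p$ for some even $p$, and $\operatorname{Com}(H_n)$ is the direct limit of the $N_p$.*
2. *If $np/2$ is odd, then $U_p=V_p$ and $N_p=\Gamma_p$. Otherwise $N_p$ has index $2^{n-1}$ in $\Gamma_p$ and is not isomorphic to $\Gamma_p$.*

*Proof.* Bars denote images modulo $\mathrm{Alt}$. The group $\overline{\mathrm{FSym}}=\langle z\rangle$ has order 2 and is central in $\overline{\mathrm{Sym}}$.

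(1) Commutators in $\overline H_n$ lie in $\langle z\rangle$, so squares in $\overline H_n$ are central. The group $\overline V_p$ is generated by $z$ and the squares $\bar g_i^{\,p}$, so it is abelian. Hence $\overline U_{2p}$ is the subgroup of squares in $\overline V_p$, and $\overline U_{pq}$ is the subgroup of $q$-th powers in $\overline U_p$. This gives $\Gamma_p\le N_{2p}$ and $N_p\le N_{pq}$. Lemma 2 gives $N_p\le\Gamma_p$, and the rest follows from Theorem 1.

(2) Every linear relation among the vectors $t(g_i^p)$ is a multiple of $\sum_i t(g_i^p)=0$. So $\overline U_p\cap\langle z\rangle$ is generated by the image of $g_0^pg_1^p\cdots g_{n-1}^p$. This product carries the first $p$ points of $R_0$ around the rays, reversing their order $n$ times, and fixes all other points. Its sign is $(-1)^{np/2}$. If $np/2$ is odd, it follows that $U_p=V_p$.

Otherwise $\overline U_p$ is one of the $2^{n-1}$ complements to $\langle z\rangle$ in $\overline V_p\cong\mathbb Z^{n-1}\times\langle z\rangle$. We show that $\Gamma_p$ permutes these complements transitively; compare the relabellings in [C3, §2].

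Let $w_j\in S_p\wr S_n$ swap two subrays of $R_j$. Conjugation by $w_j$ multiplies $g_i^p$ by a transposition if $j\in\{i,i+1\}$, and fixes it otherwise. So $w_j$ acts on $\overline V_p$ by
$$\bar g\mapsto\bar g\,z^{t_j(g)/p}.$$
The maps $t_j/p \bmod 2$ span $\operatorname{Hom}(\overline V_p/\langle z\rangle,\mathbb Z/2)$, which proves transitivity. The stabiliser $N_p$ therefore has index $2^{n-1}$.

Suppose that nevertheless $\Gamma_p\cong N_p$. By Lemma 3, $\Gamma_p^\psi=N_p$ for some $\psi\in\mathrm{Sym}$. Both $N_p$ and $H_{np}$ have finite index in $\Gamma_p$, so $\psi$ induces a commensuration of $H_{np}$. By Theorem 1 for $np$ rays, $\psi$ normalises a finite-index subgroup $L$ of $H_{np}$. Conjugating by $\psi$ gives $[\Gamma_p:L]=[N_p:L]<\infty$, which contradicts $N_p\neq\Gamma_p$. ∎

## 4. The metric statements

Regard each ray as a stack of cards with top position $(i,1)$. For $i\ne j$, let $g_{ij}\in H_n$ lift the top card of stack $i$ and put it on stack $j$. For $\sigma\in H_n$, let $p_i\ge0$ be least such that $(i,k)\sigma=(i,k+t_i(\sigma))$ for all $k>p_i$. Put $P=\sum_i p_i$.

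**Proposition 5** (cf. [BCMR, Theorem 4.1]). *If $n\ge3$ and $P\ge2$, the word length of $\sigma$ in the $g_{ij}$ satisfies*
$$P\le|\sigma|\le 2P\,(1+\lceil\log_2P\rceil).$$

*Proof.* The cards of stack $i$ that a word never lifts form a tail, which is translated rigidly. So a word for $\sigma$ lifts each of the top $p_i$ cards of stack $i$, and $|\sigma|\ge P$.

For the upper bound, gather these $P$ cards on stack 0 in at most $P$ moves. Their destinations are the top $p_i+t_i(\sigma)$ positions of each stack $i$. Once suitably ordered, they can be dealt to their destinations in at most $P$ moves.

Number them $0,\dots,P-1$ according to that desired order, from the top, and apply the classical radix sort. For each binary digit, least significant first, deal the $P$ cards to stack 1 or 2 according as the digit is 0 or 1. Return those on stack 2, and then those on stack 1. Each pass takes $2P$ moves and preserves the relative order of cards with equal digits. After $\lceil\log_2P\rceil$ passes the cards are sorted. ∎

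**Proposition 6** ([BCMR, Theorem 6.1]). *For $n\ge2$, the natural map from $\operatorname{Com}(H_n)$ to the quasi-isometry group of $H_n$ is injective.*

As [BCMR] note, this also follows from a general argument of Whyte. The proof below needs no metric estimate.

*Proof.* A nontrivial element of $\operatorname{Com}(H_n)$ is conjugation by a permutation $\varphi$ that moves some point $x$. Take distinct $y,y'\notin\{x,x\varphi^{-1}\}$ and put $s=(x\ y\ y')$. Then $s^\varphi$ fixes $x$, so $s^{-1}s^\varphi$ sends $y$ to $x$. As $y$ varies, we obtain infinitely many distinct elements $s^{-1}s^\varphi$. Balls in a word metric are finite, so $d(s,s^\varphi)$ is unbounded. ∎
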